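\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{open}{Open Problem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Pfs}{P_{\mathrm{fs}}(S)}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{The Metric Coalescent with Arbitrary Rates:\\ Existence, Uniqueness and a Zero-One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Metric Coalescent (MC) is a measure-valued process whose atoms merge in pairs at rates set by their locations. Lanoue extended it to all initial probability measures when the space is locally compact and the rate is a positive continuous function of distance that blows up at zero. We prove existence and uniqueness on every Polish space and for every measurable rate, and we determine exactly when the process is Feller continuous. Lanoue's conjectured zero-one law for coming down from infinity is shown to be false in general, but true under a mild condition that covers all decreasing rate functions on Euclidean space. For the rates $|x-y|^{-\alpha}$ on $\R^D$, compact support is necessary for coming down from infinity if and only if $\alpha>D$.
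\end{abstract}

\tableofcontents

\section{Introduction}

In the Compulsive Gambler process of Aldous, Lanoue and Salez \cite{ALS}, finitely many agents meet in pairs at given rates. At each meeting a fair game hands the combined wealth of the pair to one of them. When the agents are points of a metric space and the total wealth is one, the state is a finitely supported probability measure. Lanoue \cite{L} named this measure-valued process the Metric Coalescent (MC). Under hypotheses on the space and on the rates, he proved that it can be started from any probability measure, and that from a compactly supported one it comes down from infinity as Kingman's Coalescent \cite{K} does.

We know of no later improvement of that theorem. Here we remove its hypotheses on the rates and the local compactness of the space, and we study what happens without compact support. Our tool is the token process of \cite{ALS,L}, used in two ways. Run forward in time, it gives a moment duality that needs no regularity of the rates. Revealed one token at a time, it gives the survival estimates behind the zero-one law.

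\subsection{Setup}

Throughout, $(S,d)$ is a complete separable metric space. The set $P(S)$ of Borel probability measures carries the weak topology, and $\Pfs$ consists of its finitely supported elements. We abbreviate $\int f\,d\mu$ to $\mu(f)$. A Markov process is \textbf{Feller continuous} if its transition operators preserve the bounded continuous functions.

A \textbf{rate kernel} is any symmetric Borel function $\nu\colon S\times S\to[0,\infty)$, with the convention $\nu(x,x)=0$. We write $\nu=\phi(d)$ if $\nu(x,y)=\phi(d(x,y))$ for $x\ne y$. The total rate of a finite set $B$ and the \textbf{capacity} of a set $A$ are
\[
\En(B)=\sum_{\{a,b\}\subset B}\nu(a,b),\qquad
\capa(A)=\sup_{B\subset A,\ 0<|B|<\infty}\frac{|B|^2}{|B|+2\En(B)},
\]
with $\capa(\emptyset)=0$. Capacity is finitely subadditive by the Cauchy--Schwarz inequality. If $0<\epsilon\le1$ and $\nu\ge\epsilon$ on all pairs of distinct points of $A$, then $\capa(A)\le1/\epsilon$.

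\subsection{The Metric Coalescent}

The \textbf{finite MC} is the following chain on $\Pfs$. Two atoms $a,b$ with masses $p_a,p_b$ meet at rate $\nu(a,b)$. The mass $p_a+p_b$ then goes to $a$ with probability $p_a/(p_a+p_b)$, and otherwise to $b$.

The main theorem of \cite{L} (Theorem 1.2 there) assumes that $S$ is locally compact and that $\nu=\phi(d)$, where $\phi$ is continuous on $(0,\infty)$ and
\[
\text{(H1)}\quad \phi>0,\qquad\qquad \text{(H2)}\quad \phi(r)\to\infty\text{ as }r\downarrow0 .
\]
It provides a unique cadlag Feller continuous Markov process on $P(S)$ which, from each compactly supported measure, enters $\Pfs$ at once and then runs as the finite MC. A version without (H1) is asked for in \cite[Section 1.3]{L}.

\subsection{Extension to $P(S)$}

For general rates no extension is Feller continuous, so we characterize the process by its generator. For $x\in S^n$ let $V(x)=\{x_1,\dots,x_n\}$. For distinct $a,b\in V(x)$, let $x^{ab}$ be obtained from $x$ by overwriting every coordinate in $\{a,b\}$ with the first such coordinate. Put
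\[
L_nf(x)=\sum_{\{a,b\}\subset V(x)}\nu(a,b)\big(f(x^{ab})-f(x)\big).
\]
The generator of the finite MC sends the function $\mu\mapsto\mu^{\otimes n}(f)$ to $\mu\mapsto\mu^{\otimes n}(L_nf)$. Indeed, take a sample from $\mu$ and condition on the set of coordinates lying in $\{a,b\}$ and on the values of the others. If that set is non-empty, its first member equals $a$ with probability $p_a/(p_a+p_b)$.

We call a cadlag $P(S)$-valued process with $\mu_0=\mu$ a \textbf{Metric Coalescent from $\mu$} if
\begin{equation}\label{eq:MP}
\mu_t^{\otimes n}(f)-\int_0^t\mu_s^{\otimes n}(L_nf)\,ds
\end{equation}
is a martingale in the filtration of the process, for all $n$ and all Borel $f$ such that $f$ and $L_nf$ are bounded.

\begin{theorem}\label{thm:main}
For every rate kernel and every $\mu\in P(S)$ there is a Metric Coalescent from $\mu$, unique in law. It is a time-homogeneous strong Markov process, and for $\mu\in\Pfs$ it is the finite MC. Moreover:
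\begin{enumerate}
\item It is the almost sure limit, uniformly over $t\in[0,\infty)$, of suitably coupled finite MCs started from the empirical measures of an IID sample from $\mu$.
\item Suppose that $\tilde\mu_t,t>0$ is Markov with the same transition function, as is the case if it takes values in $\Pfs$ and runs as the finite MC. If $\tilde\mu_t\to\mu$ in probability as $t\downarrow0$, then it has the finite dimensional distributions of $\mu_t,t>0$.
\item The process is Feller continuous if and only if both of the following hold.
\begin{enumerate}
\item[(F1)] $\nu$ is continuous off the diagonal.
\item[(F2)] For each $x$ with $\nu(x,\cdot)\not\equiv0$, we have $\nu(y,z)\to\infty$ as $y,z\to x$ with $y\ne z$.
\end{enumerate}
In that case it is the only Feller continuous extension of the finite MC, and its law on Skorokhod space depends continuously on $\mu$.
\item If $\mu(A)=1$, then $\E\,\#\supp\mu_t\le\capa(A)/(1-e^{-t/2})$ for all $t>0$. If also $\capa(A)<\infty$, then almost surely $\mu_t\in\Pfs$ for all $t>0$.
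\end{enumerate}
\end{theorem}

If $\phi\ge0$ is continuous and satisfies (H2), then (F1) and (F2) hold and compact sets have finite capacity. So the whole conclusion of Lanoue's theorem holds without local compactness and without (H1). By part 2, Feller continuity is also unnecessary for uniqueness from a compactly supported measure.

\subsection{Coming Down From Infinity}

Let $T=\inf\{t\ge0\colon\mu_t\in\Pfs\}$. The process never leaves $\Pfs$ once there. As in \cite{L}, we say $\mu$ is of \textbf{finite type} if $T=0$ almost surely. By analogy with the dichotomy for $\Lambda$-coalescents, due to Pitman \cite{P}, Lanoue conjectured that $T=\infty$ almost surely for every other $\mu$ \cite[Open Problem 1]{L}. Define
\[
G(\ell)=\sup_{x\in S}\ \capa\{y\colon\nu(x,y)\ge e^{-\ell}\}
\]
and consider the condition
\begin{equation}\tag{Z}\label{eq:Z}
\sum_{\ell\ge1}\frac{\log\log(e+G(\ell))}{\ell^2}<\infty .
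\end{equation}
It allows $G(\ell)$ to be as large as $\exp\exp(\ell^\theta)$ for any $\theta<1$.

\begin{theorem}\label{thm:01}
For every rate kernel and every $\mu$ we have $\Prb(T=0)\in\{0,1\}$. Moreover:
\begin{enumerate}
\item Under \eqref{eq:Z}, either $T=0$ almost surely or $T=\infty$ almost surely.
\item Let $\nu=\phi(d)$ with $\phi$ non-increasing. Then \eqref{eq:Z} holds if $S$ is a doubling space, such as $\R^D$. It holds on every $S$ if, for some $C>0$, we have $\phi(2r)\ge\phi(r)^C>0$ for all large $r$.
\item On $S=\R$ there are a continuous $\phi$ satisfying (H1) and (H2) and a measure $\mu$ for which both $T=1$ and $T=\infty$ have positive probability.
\end{enumerate}
\end{theorem}

Thus the conjecture fails as stated, but holds on every space for rates such as $r^{-\alpha}$ and $e^{-r}/r$. Our last theorem concerns the sharpness of the support hypothesis. It also solves \cite[Open Problem 2]{L}, which asks for the class of finite type measures, for power laws with $\alpha>D$.

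\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $\nu=\phi(d)$, where $\liminf_{r\downarrow0}\phi(r)>0$ and $\phi$ is bounded on $[\delta,\infty)$ for each $\delta>0$. For a Borel set $A$, all $\mu$ with $\mu(A)=1$ are of finite type if and only if $\capa(A)<\infty$.
\item Let $S=\R^D$ and $\phi(r)=r^{-\alpha}$. If $\alpha>D$, then $\mu$ is of finite type if and only if its support is compact. If $0<\alpha\le D$, there is a finite type measure with support $\R^D$.
\end{enumerate}
\end{theorem}

\subsection{Overview}

Section \ref{sec:token} constructs the process. Section \ref{sec:markov} proves the Markov property and uniqueness, and Section \ref{sec:feller} treats Feller continuity. Section \ref{sec:finite} completes the proof of Theorem \ref{thm:main} and proves the first part of Theorem \ref{thm:sharp}. The zero-one law is proved in Section \ref{sec:01}. Section \ref{sec:examples} contains the counterexample and the power laws, and Section \ref{sec:open} records what remains open.

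\section{The Token Process}\label{sec:token}

\subsection{Construction}

This construction is that of \cite{ALS,L}. Let $\xi_1,\xi_2,\dots$ be IID with law $\mu$. Independently, let $e_{ij}$, $i<j$, be IID standard exponential variables. The \textbf{clock} of tokens $i<j$ is $t_{ij}=e_{ij}/\nu(\xi_i,\xi_j)\in(0,\infty]$ if $\xi_i\ne\xi_j$, and $t_{ij}=0$ otherwise. Define lifetimes recursively by
\[
\tau_j=\min\{t_{ij}\colon i<j,\ t_{ij}<\tau_i\},\qquad\min\emptyset=\infty .
\]
Token $j$ has position $X_j(t)=\xi_j$ for $t<\tau_j$. For $t\ge\tau_j$ it has position $X_j(t)=X_i(t)$, where $i$ attains the minimum.

By lack of memory, $X^n=(X_1,\dots,X_n)$ is a Markov jump process with generator $L_n$. It jumps at most $n-1$ times, and each jump removes one point from the set $V(X^n(t))$ of \textbf{occupied} sites. Write $Q^n_t$ for its semigroup and $\Prb_x$ for its law from a fixed $x\in S^n$. Put
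\[
\mu^n_t=\frac1n\sum_{j\le n}\delta_{X_j(t)},\qquad
K^n_t(A)=\#\{j\le n\colon\xi_j\in A,\ \tau_j>t\}.
\]
So $K^n_t(A)$ counts the occupied sites in $A$. Let $K_t(A)$ be its increasing limit in $n$. We omit $A$ when $A=S$.

Let $\G_j$ be generated by all the $\xi_i$ and the clocks among the first $j$ tokens. When $j$ is the first token at its site, the definition of $\tau_j$ gives
\begin{equation}\label{eq:hazard}
\Prb(\tau_j>r\mid\G_{j-1})=e^{-H_j(r)},\qquad
H_j(r)=\sum_{i<j}\nu(\xi_i,\xi_j)(\tau_i\wedge r).
\end{equation}

The aim of this section is an approximation that is uniform in time, in $\mu$ and in $\nu$.

\begin{prop}\label{prop:limit}
There are a metric $\varrho$ for the topology of $P(S)$ and an absolute constant $C$ with the following property. For all $\nu$ and $\mu$ there is a cadlag $P(S)$-valued process $\mu_t,t\ge0$ with $\mu_0=\mu$, such that $\sup_{t\ge0}\varrho(\mu^n_t,\mu_t)$ tends to $0$ almost surely and has $L^4$ norm at most $C\sqrt{\log(2n)/n}$.
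\end{prop}

\subsection{Exchangeability}

Given the empirical measure $\pi$ of $n$ points, a \textbf{uniform arrangement} of $\pi$ is a uniformly chosen vector in $S^n$ with empirical measure $\pi$. The next lemma is from \cite[Section 2.4]{ALS} and \cite[Section 2.4]{L}. We recall its proof to make clear that it assumes nothing about $\nu$.

\begin{lemma}\label{lem:exch}
The process $\mu^n$ is a finite MC. Given $\mu^n_s,s\le t$, the vector $X^n(t)$ is a uniform arrangement of $\mu^n_t$. The state of $X^n$ after $k$ jumps, or its final state if there are fewer, is likewise a uniform arrangement of its empirical measure.
\end{lemma}

\begin{proof}
We show by induction over the jumps that the state is a uniform arrangement given the history of $\mu^n$. This holds initially. The law of the next holding time and of the next pair $\{a,b\}$ depends only on the occupied set, so observing them does not affect uniformity. Suppose $a$ and $b$ carry $n_a$ and $n_b$ tokens. Condition on the set $I$ of all these tokens and on the positions of the others. The tokens at $a$ form a uniform $n_a$-subset of $I$, which contains $\min I$ with probability $n_a/(n_a+n_b)$. So the winner has the required law and is independent of the conditioning data. The new state is therefore again a uniform arrangement.
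\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}

Combining exchangeability at random times with exponential bounds is an idea of Donnelly and Kurtz \cite{DK}.

\begin{proof}
Embed $S$ homeomorphically, as a Borel set, in a compact metric space $\bar S$. Take $f_k$ dense in $C(\bar S,[0,1])$ and set $\varrho(\pi,\pi')=\sum_k2^{-k}|\pi(f_k)-\pi'(f_k)|$. This metrizes the compact space $P(\bar S)$ and its subspace $P(S)$.

Hoeffding's inequality \cite{H} states that the mean of $n$ draws without replacement from a list of numbers in $[0,1]$ differs from the mean of the list by more than $\epsilon$ with probability at most $2e^{-2n\epsilon^2}$. Let $n\le m\le2n$. The chain $X^m$ visits at most $m$ states, and Lemma \ref{lem:exch} applies to each. Hence
\[
\Prb\Big(\sup_{t\ge0}|\mu^n_t(f_k)-\mu^m_t(f_k)|>\epsilon\Big)\le4ne^{-2n\epsilon^2}.
\]
Integrating the tail and summing over $k$ gives
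\[
\Big\|\sup_{t\ge0}\varrho(\mu^n_t,\mu^m_t)\Big\|_4\le C\sqrt{\log(2n)/n}.
\]
Summing along $n,2n,4n,\dots$ extends this to all $m\ge n$, with a larger $C$. So $\mu^{2^k}$ almost surely converges uniformly to a cadlag path $\mu_t$ in $P(\bar S)$, and the stated $L^4$ bound holds. Its fourth power is summable, so the whole sequence converges almost surely. The law of large numbers gives $\mu_0=\mu$.

It remains to see that no mass leaves $S$. Take compact $C_j\subset S$ with $\mu(C_j)\ge1-4^{-j}$, and let $O_j=\bar S\setminus C_j$. The games are fair, so $\mu^n_t(O_j)$ is a martingale and $\Prb(\sup_t\mu^n_t(O_j)>2^{-j})\le2^{-j}$. The map $\pi\mapsto\pi(O_j)$ is lower semicontinuous. By Fatou's lemma the same bound therefore holds for $\mu_t$, with the left limits included in the supremum. By Borel--Cantelli, the path and its left limits lie in $P(S)$.
\end{proof}

\section{The Markov Property and Uniqueness}\label{sec:markov}

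Let $\F^0_t$ be the completed natural filtration of the process just constructed, and let $\F_t=\F^0_{t+}$. Everything in this section rests on the following duality.

\begin{prop}\label{prop:dual}
Let $\sigma$ be an $(\F_t)$-stopping time, $s\ge0$, and $f$ a bounded Borel function on $S^n$. On $\{\sigma<\infty\}$,
\begin{equation}\label{eq:dual}
\E\big(\mu_{\sigma+s}^{\otimes n}(f)\mid\F_\sigma\big)=\mu_\sigma^{\otimes n}(Q^n_sf).
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{prop:dual}}

\begin{proof}
We claim that for $A\in\F_\sigma$ contained in $\{\sigma<\infty\}$,
\begin{align}
\E\,1_Af(X^n(\sigma))&=\E\,1_A\,\mu_\sigma^{\otimes n}(f),\label{eq:iid}\\
\E\,1_Af(X^n(\sigma+s))&=\E\,1_A\,Q^n_sf(X^n(\sigma)).\label{eq:step}
\end{align}
Then \eqref{eq:dual} follows by using \eqref{eq:iid} at $\sigma+s$, then \eqref{eq:step}, then \eqref{eq:iid} at $\sigma$. Since \eqref{eq:iid} equates two measures on $S^n$, it suffices to prove it for continuous $f$.

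First let $\sigma=t$ be constant and $A\in\F^0_t$. Let $\Phi$ be a bounded continuous function of a path at finitely many times in $[0,t]$. By Lemma \ref{lem:exch}, and by comparing sampling with and without replacement,
\[
\E\,\Phi(\mu^m)f(X^n(t))=\E\,\Phi(\mu^m)(\mu^m_t)^{\otimes n}(f)+O(n^2/m).
\]
For $m\ge n$ the Markov property of $X^m$ gives
\[
\E\,\Phi(\mu^m)f(X^n(t+s))=\E\,\Phi(\mu^m)Q^n_sf(X^n(t)).
\]
Letting $m\to\infty$ and applying the monotone class theorem proves both claims in this case.

In general put $\sigma_k=2^{-k}(\lfloor2^k\sigma\rfloor+1)$. Then $A\cap\{\sigma_k=t\}\in\F^0_t$, so both identities hold with $\sigma_k$ in place of $\sigma$. They pass to the limit because $\mu_t$ is right continuous and $X^n$ is a right continuous step function.
\end{proof}

The measures $\E\,\pi^{\otimes n}$ determine the law of a random probability measure $\pi$, since they give the joint moments of the bounded variables $\pi(f_k)$. Also $\mu\mapsto\mu^{\otimes n}(Q^n_sf)$ is Borel. So the law $P_s(\mu,\cdot)$ of $\mu_s$ is a Borel kernel, and \eqref{eq:dual} says that the process is strong Markov with transition function $P_s$. Taking $\sigma=0$ shows that the process is independent of $\F_0$. Hence \textbf{$\F_0$ is trivial}.

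\subsection{Uniqueness}

If $f$ and $L_nf$ are bounded, the identity $Q^n_tf-f=\int_0^tQ^n_sL_nf\,ds$ and \eqref{eq:dual} show that \eqref{eq:MP} is a martingale. So our process is a Metric Coalescent from $\mu$.

Let $\tilde\mu$ be another. For $h\in C_b(S^n)$ and $\lambda>0$ put $f=\int_0^\infty e^{-\lambda s}Q^n_sh\,ds$. Then $L_nf=\lambda f-h$ is bounded, so
\[
e^{-\lambda t}\tilde\mu_t^{\otimes n}(f)+\int_0^te^{-\lambda s}\tilde\mu_s^{\otimes n}(h)\,ds
\]
is a bounded martingale. For $A\in\sigma(\tilde\mu_r,r\le t)$ this gives
\[
\int_0^\infty e^{-\lambda s}\,\E\,1_A\tilde\mu_{t+s}^{\otimes n}(h)\,ds
=\int_0^\infty e^{-\lambda s}\,\E\,1_A\tilde\mu_t^{\otimes n}(Q^n_sh)\,ds .
\]
Both expectations are right continuous in $s$, so they agree by uniqueness of Laplace transforms. Thus $\tilde\mu$ is Markov with transition function $P_s$, and has the same law as our process. In particular this applies to the finite MC. With Proposition \ref{prop:limit}, this proves the opening assertions of Theorem \ref{thm:main} and its part 1.

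\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Fix $n$ and put $m_t=\E\,\tilde\mu_t^{\otimes n}$. By \eqref{eq:dual}, $m_{s+t}=m_sQ^n_t$ for $s>0$. The function $v(t)=\int|V(x)|\,m_t(dx)$ is non-increasing and at most $n$. Every jump of $X^n$ lowers $|V|$ by one, so
\[
\sup_B|m_s(B)-m_t(B)|\le v(s)-v(t),\qquad 0<s<t.
\]
Hence $m_s$ converges in total variation as $s\downarrow0$, necessarily to its weak limit $\mu^{\otimes n}$. Letting $s\downarrow0$ in $m_tQ^n_s=m_sQ^n_t$ gives $m_t=\mu^{\otimes n}Q^n_t$. So $\tilde\mu_t$ has law $P_t(\mu,\cdot)$, and the Markov property gives the rest.
\end{proof}

\section{Feller Continuity}\label{sec:feller}

Here we prove part 3 of Theorem \ref{thm:main}. There is at most one Feller continuous extension of the finite MC, because $\Pfs$ is dense in $P(S)$.

\subsection{The Coupling}

Assume (F1) and (F2), and let $\mu^{(k)}\to\mu$. Taking independent copies of a Skorokhod representation, we may choose the samples so that $\xi^{(k)}_i\to\xi_i$ almost surely for each $i$. Use the same $e_{ij}$ for all $k$. We show that the resulting processes converge in probability, both in Skorokhod space and at each fixed time. The bound in Proposition \ref{prop:limit} does not depend on $k$, so it suffices to treat the empirical measures of the first $n$ tokens.

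Sort these tokens into groups according to the value of $\xi_i$, and call the lowest token of a group its leader. Call the group at $x$ active if $\nu(x,\cdot)\not\equiv0$. For $i,j$ in different groups, (F1) gives $t^{(k)}_{ij}\to t_{ij}\in(0,\infty]$, and the limit is infinite unless both groups are active. For $i,j$ in the same active group, (F2) gives $t^{(k)}_{ij}\to0$.

Fix $R>0$. Almost surely the finite positive $t_{ij}$ differ from each other and from $R$. So for large $k$ the $k$-th system behaves as follows on $[0,R]$.
\begin{enumerate}
\item Each active group gathers at its leader before any clock between groups rings.
\item No token of an inactive group meets a token of another group.
\item The same clocks between leaders ring as in the limit system, in the same order.
\end{enumerate}
Let $\lambda_k$ be the piecewise linear bijection of $[0,R]$ that sends each of these last clocks $t_{ij}$ to $t^{(k)}_{ij}$. It tends uniformly to the identity, and
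\[
d\big(X^{(k)}_j(\lambda_k(t)),X_j(t)\big)\le\max_{i\le n}d(\xi^{(k)}_i,\xi_i),\qquad t\le R,\ j\le n .
\]
So the empirical processes converge almost surely in Skorokhod space, and also at time $R$.

\subsection{Necessity}

Assume Feller continuity. Let $(x_k,y_k)\to(x,y)$ with $x\ne y$. Take a bounded continuous $\Phi$ on $P(S)$ equal to $1$ at $\frac12(\delta_x+\delta_y)$ and to $0$ at $\delta_x$ and $\delta_y$. Then
\[
P_1\Phi\big(\tfrac12(\delta_{x_k}+\delta_{y_k})\big)=e^{-\nu(x_k,y_k)}+o(1).
\]
This must converge to $e^{-\nu(x,y)}$, which proves (F1).

For (F2) we use the three-atom example of \cite[Section 9.1]{L}. Suppose that $\nu(x,w)>0$, and that $y_k\ne z_k$ both tend to $x$ with $\nu(y_k,z_k)$ bounded. From $\frac13(\delta_{y_k}+\delta_{z_k}+\delta_w)$, the state at time $1$ is $\frac13\delta_{z_k}+\frac23\delta_w$ with probability at least
\[
\tfrac12\big(1-e^{-\nu(y_k,w)}\big)e^{-\nu(y_k,z_k)-\nu(z_k,w)}.
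\]
By (F1) this stays away from $0$. But $\frac13\delta_x+\frac23\delta_w$ is not among the three states accessible from the limiting initial measure $\frac23\delta_x+\frac13\delta_w$. This contradicts Feller continuity.

\section{Finite Support and Capacity}\label{sec:finite}

\subsection{Counting Occupied Sites}

Part 4 of Theorem \ref{thm:main} follows from the next two lemmas and monotone convergence. The second refines the comparison with Kingman's Coalescent in \cite{ALS,L}.

\begin{lemma}\label{lem:supp}
Almost surely, $K_t=\#\supp\mu_t$ in $\{1,2,\dots,\infty\}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:iid}, given $\F_t$ the $X_j(t)$ are IID with law $\mu_t$. They take $K_t$ distinct values, so equality holds at all rational times. For any $t$ with $K_t<\infty$, all the $\mu^n_t$ are carried by one set of $K_t$ points, so $\#\supp\mu_t\le K_t$.

The set $\{\pi\colon\#\supp\pi\le b\}$ is closed. By the strong Markov property, the process runs as the finite MC after its first entrance there. Hence $\#\supp\mu_t$ is non-increasing, and $K_t=\sup\{K_r\colon r>t\text{ rational}\}\le\#\supp\mu_t$.
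\end{proof}

In particular $\{T=0\}\in\F_0$, which proves the first assertion of Theorem \ref{thm:01}.

\begin{lemma}\label{lem:count}
For $x\in S^n$, $A\subset S$ and $t>0$ we have $\E_xK^n_t(A)\le\capa(A)/(1-e^{-t/2})$. If $\nu\ge\gamma>0$ on all pairs of distinct points of $A$, then
\begin{equation}\label{eq:clique}
\E_x\big(K^n_t(A)-1\big)^+\le\big(e^{\gamma t/2}-1\big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $c=\capa(A)\in(0,\infty)$. When $K^n_t(A)=k$, it falls by one at rate at least $(k^2/c-k)/2$. By Jensen's inequality, $y(t)=\E_xK^n_t(A)$ satisfies $y'\le(y-y^2/c)/2$. While $y>0$ this reads $(1/y)'\ge(1/c-1/y)/2$, which gives the first bound.

In the second case, when $(K^n_t(A)-1)^+=k$ it falls by one at rate at least $\gamma k(k+1)/2$. Its mean $y$ therefore satisfies $(1+1/y)'\ge\gamma(1+1/y)/2$ while positive. This gives \eqref{eq:clique}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}, Part 1}

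\begin{proof}
Finite capacity is sufficient by Theorem \ref{thm:main}. Suppose $\capa(A)=\infty$. Choose $\delta>0$ with $\inf_{(0,2\delta]}\phi>0$, and let $M=\sup_{r\ge\delta}\phi(r)$. Balls of radius $\delta$ have finite capacity, so removing finitely many of them from $A$ leaves infinite capacity.

For each $m$, a set of infinite capacity contains $m$ points with total rate at most $1$. To see this, take a finite subset $B$ with $|B|^2\ge m^2(|B|+2\En(B))$. A uniform $m$-subset of $B$ has mean total rate at most $\En(B)m^2/|B|^2\le1$.

We can therefore choose finite sets $B_1,B_2,\ldots\subset A$ recursively as follows. Write $W_k=B_1\cup\dots\cup B_k$ and $\Lambda_k=1+M|W_{k-1}|$. Take $B_k$ at distance at least $\delta$ from $W_{k-1}$, with $\En(B_k)\le1$ and $|B_k|\ge ke^{k\Lambda_k}$. Let $\mu$ give mass $p_k>0$ to each point of $B_k$, where the total mass is one and $p_k$ decreases so fast that
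\[
|W_k|\sum_{j>k}|B_j|p_j\le2^{-k}p_k .
\]
With probability at least $1-2^{-k}$, every point of $W_k$ appears in the sequence $\xi$ before any point outside $W_k$. Condition on such a sequence. For each site of $B_k$, consider the clocks between its first token and the lower first tokens of other sites. Their total rate is at most $\Lambda_k$, and the site stays occupied until one of them rings. Different sites use disjoint sets of clocks. Hence
\[
\Prb(K_k(B_k)=0)\le2^{-k}+(1-e^{-k\Lambda_k})^{|B_k|}\le2^{-k}+e^{-k}.
\]
By Borel--Cantelli, almost surely $K_t=\infty$ for all $t$.
\end{proof}

\section{The Zero-One Law}\label{sec:01}

We divide large configurations into fast and slow ones according to their total rate. A path through fast configurations comes down in a short time. The work lies in showing that a slow configuration is unlikely to come down in any bounded time.

Assume \eqref{eq:Z} and put $\Gamma(\ell)=e^{2\ell}(e+G(\ell))$. For $N\ge\Gamma(1)^2$ define
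\[
\ell(N)=\max\{\ell\in\{1,2,\dots\}\colon\Gamma(\ell)\le\sqrt N\},\qquad w(N)=N\,\ell(N)\log N .
\]
Then $\ell(N)$ increases to infinity and $\ell(N)\le\frac14\log N$. Since $1/\ell=\sum_{m\ge\ell}1/(m(m+1))$,
\begin{equation}\label{eq:sum}
\sum_N\frac1{w(N)}\le\sum_{m\ge1}\frac1{m(m+1)}\sum_{2\le N<\Gamma(m+1)^2}\frac1{N\log N}<\infty .
\end{equation}
Indeed the inner sum is at most a constant plus $\log(m+1)+\log\log(e+G(m+1))$, so \eqref{eq:Z} applies.

\begin{prop}\label{prop:slow}
Fix $t>0$, $b\ge1$ and $\delta\in(0,1]$. For all sufficiently large $N$, every $x\in S^N$ with distinct coordinates and $\En(V(x))\le\delta w(N)$ satisfies
\[
\Prb_x(K^N_t\le b)\le(b+2)e^{-\ell(N)/3}+12t\delta .
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:slow}}

We use two elementary forms of Lenglart's inequality \cite{Le}.

\begin{lemma}\label{lem:leng}
Let $I_1,\dots,I_N$ be indicators adapted to $(\G_j)$, and let $p_j=\E(I_j\mid\G_{j-1})$. For $a,b>0$,
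\[
\Prb\Big(\sum I_j\le b,\ \sum p_j>a\Big)\le\frac{b+1}a,\qquad
\Prb\Big(\sum p_j\le a,\ \sum I_j>b\Big)\le\frac ab .
\]
\end{lemma}

\begin{proof}
For the first bound keep the indices with $I_1+\dots+I_{j-1}\le b$. For the second keep those with $p_1+\dots+p_j\le a$. Both choices are predictable, so the kept $I_j$ and the kept $p_j$ have the same expected sum. This is at most $b+1$ in the first case and at most $a$ in the second. Now apply Markov's inequality.
\end{proof}

The idea is as follows. If few tokens survive to time $t$, then few tokens ever live to see their death rate become small. All other tokens die too quickly to absorb everything. In a slow configuration the few exceptions interact appreciably with only a small fraction of the tokens. So many tokens survive after all.

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Write $\ell=\ell(N)$, $\lambda=\ell/(3t)$ and $\nu_{ij}=\nu(x_i,x_j)$. We discard three events of small probability.

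\emph{Step 1.} Let $Z=\sum_je^{-H_j(t)}$. By \eqref{eq:hazard} and Lemma \ref{lem:leng},
\begin{equation}\label{eq:bad1}
\Prb_x\big(K^N_t\le b,\ Z>e^{\ell/3}\big)\le(b+1)e^{-\ell/3}.
\end{equation}

\emph{Step 2.} The death rate $h_j(r)=\sum_{i<j}\nu_{ij}1(\tau_i>r)$ is non-increasing, and $H_j$ is its integral. Define
\[
\theta_j=t\wedge\inf\{r\ge0\colon h_j(r)\le\lambda\},\qquad\Sigma=\{j\colon\tau_j>\theta_j\}.
\]
The time $\theta_j$ is $\G_{j-1}$-measurable and $H_j(t)\le H_j(\theta_j)+\lambda t$. So
\[
\Prb_x(j\in\Sigma\mid\G_{j-1})=e^{-H_j(\theta_j)}\le e^{\ell/3}e^{-H_j(t)} .
\]
The second bound of Lemma \ref{lem:leng} now gives
\begin{equation}\label{eq:bad2}
\Prb_x\big(Z\le e^{\ell/3},\ |\Sigma|>e^{\ell}\big)\le e^{-\ell/3}.
\end{equation}

\emph{Step 3.} For $r<\theta_i$ we have $H_i(r)\ge\lambda r$. Hence $\E_x(\tau_i\wedge\theta_i)\le1/\lambda$ by \eqref{eq:hazard}. The variables $Y_j=\sum_{i<j}\nu_{ij}(\tau_i\wedge\theta_i)$ therefore satisfy
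\[
\E_x\sum_jY_j\le\delta w(N)/\lambda=3t\delta N\log N,
\]
and so
\begin{equation}\label{eq:bad3}
\Prb_x\Big(\sum_jY_j>\tfrac14N\log N\Big)\le12t\delta .
\end{equation}

\emph{Step 4.} Suppose that $K^N_t\le b$ and that none of the events in \eqref{eq:bad1}, \eqref{eq:bad2} and \eqref{eq:bad3} occurs. We derive a contradiction for large $N$. We have $Z\le e^{\ell/3}\le N^{1/12}$ and $|\Sigma|\le e^\ell$, and at least $N/2$ indices have $Y_j\le\frac12\log N$.

Let $B_i=\{j\colon\nu_{ij}\ge e^{-\ell}\}$. By the definition of capacity, for large $N$,
\[
|B_i|^2\le G(\ell)\big(N+2\delta w(N)\big)\le G(\ell)\,N\log^2N .
\]
Since $e^{2\ell}G(\ell)\le\sqrt N$, the union of the $B_i$ over $i\in\Sigma$ has at most $N^{3/4}\log N\le N/4$ elements. So at least $N/4$ indices $j$ lie outside this union and have $Y_j\le\frac12\log N$. For $i\notin\Sigma$ we have $\tau_i\wedge t=\tau_i\wedge\theta_i$. Each such $j$ therefore satisfies
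\[
H_j(t)\le Y_j+t\sum_{i\in\Sigma}\nu_{ij}\le\tfrac12\log N+t .
\]
Thus $Z\ge\frac14e^{-t}\sqrt N$. For $N$ beyond a threshold depending only on $t$, this contradicts $Z\le N^{1/12}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:01}, Parts 1 and 2}

\begin{proof}[Proof of part 1]
Fix $s,t>0$, $b\ge1$, $\delta\in(0,1]$ and a large integer $M$. Call a state of $X^n$ with $N\ge M$ occupied sites \textbf{slow} if its total rate is at most $\delta w(N)$, and \textbf{fast} otherwise. Let $\sigma$ be the first time at which $X^n$ is slow.

At time $\sigma$, list the occupied sites in the order of their lowest tokens. From then on the occupied set evolves as that of the token process started from this list. Since $K^n_{\sigma+t}\le K_t$, Proposition \ref{prop:slow} and the strong Markov property of $X^n$ give
\[
\Prb(\sigma<\infty,\ K_t\le b)\le(b+2)e^{-\ell(M)/3}+12t\delta .
\]
If $\sigma=\infty$ and $K^n_s\ge M$, then $X^n$ spends all of $[0,s]$ in fast states. It visits at most one state of each size, so its expected total time in fast states is at most $\sum_{N\ge M}1/(\delta w(N))$. Applying Markov's inequality and letting $n\to\infty$,
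\[
\Prb(K_s=\infty,\ K_t\le b)\le(b+2)e^{-\ell(M)/3}+12t\delta+\frac1{s\delta}\sum_{N\ge M}\frac1{w(N)} .
\]
Let $M\to\infty$, using \eqref{eq:sum}, and then let $\delta\to0$. The left side is thus $0$ for all $s$, $t$ and $b$. By Lemma \ref{lem:supp}, $T\in\{0,\infty\}$ almost surely. We already know that $\Prb(T=0)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of part 2]
Let $A=\{y\colon\nu(x,y)\ge e^{-\ell}\}$, which we may assume non-empty. In a doubling space there is an $m$ such that every ball of any radius $R$ is covered by $m$ sets of diameter at most $R/2$. Take $R=\sup\{r\colon\phi(r)\ge e^{-\ell}\}$. If $R=\infty$, all rates are at least $e^{-\ell}$. Otherwise $A$ is covered by $m$ sets, within each of which all rates are at least $e^{-\ell}$. In both cases $G(\ell)\le me^\ell$.

Now let $S$ be arbitrary, with $\phi(2r)\ge\phi(r)^C>0$ for $r\ge r_0$. Take $\ell$ so large that $\phi(r_0)\ge e^{-\ell}$. For distinct $y,z\in A$ put $r=\max(r_0,d(x,y),d(x,z))$. Then $\nu(y,z)\ge\phi(2r)\ge e^{-C\ell}$, so $G(\ell)\le e^{C\ell}$. As $G$ is non-decreasing, \eqref{eq:Z} follows.
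\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Coming Down at Time One}

We prove part 3 of Theorem \ref{thm:01}. On $\R$ take
\[
\mu=\tfrac12\delta_0+\sum_{n\ge2}2^{-n}\delta_{3^n}.
\]
The distances $3^n$ and $3^n-3^m$ between its atoms are all different and have no accumulation point. So there is a continuous $\phi>0$ with $\phi(r)=1/r$ on $(0,1]$ and
\[
\phi(3^n)=\log n\quad(n\ge2),\qquad\phi(3^n-3^m)=2^{-n}\quad(2\le m<n).
\]
Identify each site with its first token, and let $\zeta$ be the lifetime of the site $0$. Fix $t>0$. The rates between non-zero sites are summable, so only finitely many of those clocks ring by time $t$. Also, only finitely many sites precede $0$ in the token order. Hence, for all but finitely many $n$, the site $3^n$ is occupied at time $t$ exactly when its clock with $0$ exceeds $t\wedge\zeta$.

Given $\xi$ and $\zeta$, the latter events are independent over the sites that follow $0$, with probabilities $n^{-(t\wedge\zeta)}$. By the two Borel--Cantelli lemmas, $K_t<\infty$ if and only if $t\wedge\zeta>1$, almost surely. So $T=1$ on $\{\zeta>1\}$ and $T=\infty$ on $\{\zeta\le1\}$. The first event contains $\{\xi_1=0\}$ and the second contains $\{\xi_1=9,\ \xi_2=0,\ t_{12}\le1\}$. Both have positive probability.

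\subsection{Power Laws with $\alpha>D$}

We turn to part 2 of Theorem \ref{thm:sharp}, so $\nu(x,y)=|x-y|^{-\alpha}$ on $\R^D$. A change of behaviour at $\alpha=D$ was predicted heuristically for lattice versions of the model in \cite[Section 1.3]{ALS}. Below, $C$ denotes constants depending only on $\alpha$ and $D$.

\begin{lemma}\label{lem:move}
If $\alpha>D$, there is a $t_*>0$ such that for all $n$, all $x\in(\R^D)^n$ and all $j\le n$,
\[
\Prb_x\big(|X_j(t_*)-x_j|<1\big)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
Translate so that $x_j=0$, and let $B$ be the open ball of radius $2$ about $0$. Fix $\max(D,\alpha-1)<\beta<\beta'<\alpha$, and put $s_k=2^{-k}$ and $r_k=s_k^{1/\beta'}$.

There is a family of at most $Cr_k^{-D}$ balls of radius $2r_k$ such that any two points of $B$ within distance $r_k$ lie in a common ball. By \eqref{eq:clique}, the probability that two such points are occupied at time $s_k$ is at most
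\[
Cr_k^{-D}\Big(\exp\big(\tfrac12s_k(4r_k)^{-\alpha}\big)-1\Big)^{-1}.
\]
This is summable in $k$, because $\beta'<\alpha$. Call a time $t$ \textbf{good} if the sites of $B$ occupied just before $t$ are $(t/2)^{1/\beta'}$-separated. The occupied set only shrinks. So for small $t_*$, chosen independently of $n$ and $x$, all times in $(0,t_*]$ are good with probability at least $3/4$.

Let $W$ be the sum of $1\wedge|X_j(t)-X_j(t-)|$ over the good times $t\in(0,t_*]$ with $|X_j(t-)|<1$. Token $j$ jumps to an occupied site at distance $r$ at rate at most $r^{-\alpha}$, and $(1\wedge r)r^{-\alpha}\le r^{-\beta}$. We bound the compensator of $W$ in two parts.

At a good time $t$, the occupied sites in $B$ contribute at most $Ct^{-\beta/\beta'}$ to its density. This follows from their separation by summing over dyadic shells, since $\beta>D$.

For the other sites, cover a unit cube by $Ct^{-D/\alpha}$ sets of diameter at most $t^{1/\alpha}$, where $t\le1$. By \eqref{eq:clique} with $\gamma=1/t$, the cube contains on average at most $Ct^{-D/\alpha}$ occupied sites. A site $y\notin B$ is at distance at least $|y|/2$ from the token. Summing over a tiling by unit cubes and using $\beta>D$ again, these sites contribute at most $Ct^{-D/\alpha}$ in mean. Therefore
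\[
\E_xW\le C\int_0^{t_*}\big(t^{-\beta/\beta'}+t^{-D/\alpha}\big)\,dt\le\tfrac14
\]
for small $t_*$. With probability at least $1/2$, all times up to $t_*$ are good and $W<1$. On that event the token has not left the open unit ball.
\end{proof}

Suppose $\supp\mu$ is unbounded, so that the sequence $\xi$ is almost surely unbounded. Given $\xi$ and $R>0$, apply Lemma \ref{lem:move} to a token with $|\xi_j|>R+1$. With probability at least $1/2$, some site of norm greater than $R$ is occupied at time $t_*$. Letting $R\to\infty$ gives $\Prb(K_{t_*}=\infty)\ge1/2$. So $\mu$ is not of finite type, and $T=\infty$ almost surely by Theorem \ref{thm:01}. Compactly supported measures are of finite type by Theorem \ref{thm:main}.

\subsection{Power Laws with $\alpha\le D$}

Let $U=[0,1]^D$. Call $\mu$ \textbf{admissible} if its restriction to $U$ is $c$ times Lebesgue measure, for some $c\in[\frac12,1]$. The next lemma says that the cube then holds enough sites at small times to absorb any sufficiently light atom.

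\begin{lemma}\label{lem:core}
Let $0<\alpha\le D$. For all $\epsilon,\gamma,\eta>0$ there is an $n$ such that, for every admissible $\mu$,
\[
\E\exp\Big(-\gamma\int_0^\epsilon K^n_t(U)\,dt\Big)\le\eta .
\]
\end{lemma}

\begin{proof}
We use the two-token calculation of \cite{ALS,L}. For $t\le1/2$,
\[
\Prb\big(X_1(t)=X_2(t)\in U\big)\le\sup_y\int_U1\wedge\big(t|x-y|^{-\alpha}\big)\,dx\le\psi(t),
\]
where $\psi(t)=Ct\log(1/t)$ and $C$ is large enough that $\psi(t)\ge t$. Decreasing $\epsilon$ only strengthens the claim, so assume $\epsilon\le1/2$ and $16\psi(\epsilon)\le\eta/2$.

Put $a_t=\mu^n_t(U)$ and $b_t=\sum_{x\in U}\mu^n_t(\{x\})^2$. By Cauchy--Schwarz, $a_t^2\le K^n_t(U)\,b_t$. By exchangeability,
\[
\E b_t\le\psi(t)+1/n,\qquad\E a_t^2\le\mu(U)^2+\psi(t)+1/n .
\]
Since $a_t$ is a martingale with mean $\mu(U)\ge1/2$, Doob's inequality gives
\[
\Prb\Big(\inf_{t\le\epsilon}a_t<\tfrac14\Big)\le\frac\eta2+\frac{16}n .
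\]
Let $J=\int_{1/n}^\epsilon dt/\psi(t)$, which tends to infinity with $n$. We have $\E\int_{1/n}^\epsilon b_t\psi(t)^{-2}dt\le2J$. So this integral exceeds $J^{3/2}$ with probability at most $2J^{-1/2}$. Outside these two exceptional events, Cauchy--Schwarz gives
\[
\int_0^\epsilon K^n_t(U)\,dt\ge\frac1{16}\int_{1/n}^\epsilon\frac{dt}{b_t}\ge\frac{J^2}{16J^{3/2}}=\frac{\sqrt J}{16}.
\]
The expectation in the lemma is thus at most $\eta/2+16/n+2J^{-1/2}+e^{-\gamma\sqrt J/16}$, which is below $\eta$ for large $n$.
\end{proof}

Let $z_1,z_2,\dots$ be distinct and dense in $\R^D\setminus U$, and put $\gamma_k=\inf_{x\in U}\nu(x,z_k)>0$. Let $n_k$ be given by Lemma \ref{lem:core} with $(\epsilon,\gamma,\eta)=(1/k,\gamma_k,2^{-k})$. Give $z_k$ the mass $2^{-k-1}/n_k$ and spread the remaining mass uniformly on $U$. The resulting $\mu$ is admissible and has support $\R^D$.

The first token $j$ at $z_k$ satisfies $j>n_k$ except with probability at most $2^{-k}$. When it does,
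\[
H_j(1/k)\ge\gamma_k\int_0^{1/k}K^{n_k}_t(U)\,dt.
\]
By \eqref{eq:hazard}, $z_k$ is occupied at time $1/k$ with probability at most $2^{1-k}$. By Borel--Cantelli, only finitely many $z_k$ are occupied at any positive time. Since $\capa(U)<\infty$, Lemma \ref{lem:count} shows that $K_t(U)$ is finite too. So $\mu$ is of finite type, which completes the proof of Theorem \ref{thm:sharp}.

\section{Further Directions}\label{sec:open}

Two questions about coming down from infinity are not settled here. First, the rate function in our counterexample is unbounded at infinity. For non-increasing $\phi$, Theorem \ref{thm:01} leaves out only the case where $S$ is not doubling and $\phi$ drops so abruptly that \eqref{eq:Z} fails.

\begin{open}
Does the zero-one law hold for every non-increasing $\phi$ on every $S$? Does it hold for every bounded rate kernel?
\end{open}

Second, for $\alpha\le D$ the two parts of Theorem \ref{thm:sharp} show that measures with unbounded support can be of either type. We have no explicit test that separates them.

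\begin{open}
For $\phi(r)=r^{-\alpha}$ on $\R^D$ with $\alpha\le D$, which measures with unbounded support are of finite type? In particular, is the standard Gaussian measure of finite type?
\end{open}

\end{document}
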